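# A direct proof of the Chern–Weil basis theorem for the Hopf cyclic cohomology of $\mathcal H_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moscovici constructed explicit Chern–Weil cocycles that form bases of the periodic Hopf cyclic cohomology of $\mathcal H_n$, absolute and relative to $O_n$, in two cochain models. We give a short proof of this theorem, for the same cocycles. It uses neither the cohomology of formal vector fields nor any theorem of van Est type. The main steps are a count of tensor indices and one identity for Connes' map $\Phi$.

## 1. Introduction

**Known results.** Connes and Moscovici [CM98, Theorem 11] identified the periodic Hopf cyclic cohomology of $\mathcal H_n$ with the cohomology of the Lie algebra $\mathfrak a_n$ of formal vector fields. They gave a version for manifolds with a connection in [CM01, Theorem 22]. Moscovici and Rangipour [MR09, MR11] obtained the isomorphism by bicrossed product methods and introduced a second model, of Chevalley–Eilenberg type. Rangipour and Sütlü [RS] wrote down explicit cocycles for $n=2$.

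Moscovici [M, Theorems 3.7 and 3.9] constructed explicit bases for all $n$, in both models. His proof is the simplest I know of, and it is the one cited in his later account [M22]. It combines:

- the Gelfand–Fuks computation of $H^\bullet(\mathfrak a_n)$;
- the van Est theorems of [CM98] and [MR11];
- the van Est–Haefliger theorem and a differentiable version of Dupont's theorem;
- a comparison of two sections of the infinite jet bundle.

**What is new.** The theorem is Moscovici's; the contribution here is a proof that needs none of these four ingredients. His cocycles are obtained by applying two explicit maps,
$$\text{truncated Weil algebra}\ \xrightarrow{\ \kappa\ }\ \text{Chevalley–Eilenberg model}\ \xrightarrow{\ \Phi\ }\ \text{Hopf cyclic complex}.$$
We show directly that each is a quasi-isomorphism. For $\kappa$, we observe that $GL_n$-invariant horizontal cochains contain no jets of order above two. For $\Phi$, we show that its composite with the shuffle map is exactly the Hochschild–Kostant–Rosenberg map.

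**Tools.** Besides elementary homological algebra, the Poincaré–Birkhoff–Witt theorem (PBW) and the basic representation theory of $GL_n$, we use two classical theorems.

- *Eilenberg–Zilber* [DP, §2]. For a bicosimplicial vector space, the shuffle map from the diagonal complex to the total complex is a quasi-isomorphism.
- *The first fundamental theorem* [W]. The $GL_n$-invariant polynomials in a collection of tensors are spanned by complete contractions of upper with lower indices.

As in [M], Vey's basis [G] serves only to name a basis for the cohomology of the finite-dimensional truncated Weil algebra.

**Credit for ideas.** The index count in Lemma 3 is the one Gelfand and Fuks [GF] used for Lie algebra cochains. Lemmas 1 and 2 are classical, and the use of Lemma 1 in §4 follows Bott [B] and Kamber–Tondeur [KT]. Treating the complex of a crossed product as a diagonal goes back to Getzler–Jones [GJ] and is also used in [MR09]. Lemma 5 is due to Connes [C, III.2.δ]. All five lemmas are proved below.

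## 2. Definitions and statement

Functions and forms are complex-valued, and repeated tensor indices are summed.

### 2.1. Jets

Identify the frame bundle of $\mathbb R^n$ with the affine group $G=\{(x,y):x\in\mathbb R^n,\ y\in GL_n\}$. Its left-invariant coframe is $\theta=y^{-1}dx$, $\omega=y^{-1}dy$. The dual basis of its Lie algebra $\mathfrak g$ is $X_k,Y_i^j$. The group $\Gamma$ of orientation-preserving diffeomorphisms of $\mathbb R^n$ acts by $\rho\cdot(x,y)=(\rho(x),\rho'(x)y)$. This commutes with the right action of $GL_n$.

Let $N$ be the group of infinite jets $\psi$ at $0$ with $\psi(0)=0$ and $\psi'(0)=1$. Let $\mathcal F$ be the algebra of polynomials in the Taylor coefficients
$$\alpha^i_{j_1\dots j_k}(\psi)=\partial_{j_1}\cdots\partial_{j_k}\psi^i(0),\qquad k\ge2 .$$
Product and inverse in $N$ are polynomial maps. For $\rho\in\Gamma$ define $\bar\rho:G\to N$ by letting $\bar\rho(g)$ be the jet of $(\rho\cdot g)^{-1}\circ\rho\circ g$. If $y_j$ are the columns of $y$, then
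$$\alpha^i_{j_1\dots j_k}(\bar\rho)=\big(y^{-1}\rho'(x)^{-1}\rho^{(k)}(x)(y_{j_1},\dots,y_{j_k})\big)^i .$$
At a given point, $\bar\rho$ can be prescribed to any finite order. Under $GL_n$, the functions $\alpha(\bar\rho)$ and the forms $\theta,\omega$ transform as the tensors indicated by their indices. The chain rule gives
$$\overline{\sigma\rho}=(\rho^*\bar\sigma)\,\bar\rho,\tag{1}$$
$$\begin{gathered}\rho^*\theta=\theta,\qquad \rho^*\omega=\omega+A(\rho),\qquad A(\rho)^i_j:=\alpha^i_{jk}(\bar\rho)\,\theta^k,\\ \rho^*Y_i^j=Y_i^j,\qquad \rho^*X_k=X_k-\alpha^i_{jk}(\bar\rho)\,Y_i^j,\end{gathered}\tag{2}$$
$$X_l\big(\alpha^i_{j_1\dots j_k}(\bar\rho)\big)=\big(\alpha^i_{j_1\dots j_kl}-\alpha^i_{sl}\,\alpha^s_{j_1\dots j_k}\big)(\bar\rho).\tag{3}$$

Throughout, $K$ is either $\{1\}$ or $O_n$, with Lie algebra $\mathfrak k$. Put $P=G/K$ and $\nu=\dim P$. We identify forms on $P$ with $K$-basic forms on $G$. Choose a $K$-stable complement $\mathfrak p\cong\mathfrak g/\mathfrak k$ of $\mathfrak k$, and a nonzero real left-invariant form $\varpi\in\wedge^\nu\mathfrak p^*$. By (2), $\varpi$ is $\Gamma$-invariant. It gives $P$ a $\Gamma$-invariant orientation (for $K=O_n$, use positive frames). Finally, put $\mathcal D=U\mathfrak g/(U\mathfrak g)\mathfrak k$.

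### 2.2. Natural families

Call a family of forms $T(\rho_0,\dots,\rho_p)$ on $G$ *polynomial* if it is a finite combination of left-invariant forms with coefficients $F(\bar\rho_0,\dots,\bar\rho_p)$, where $F\in\mathcal F^{\otimes(p+1)}$. Call a family of operators $C^\infty(P)^{\otimes q}\to\Omega^\nu(P)$ *polynomial* if it is such a combination of the operators
$$(f_1,\dots,f_q)\mapsto u_1(f_1)\cdots u_q(f_q)\,\varpi,\qquad u_i\in\mathcal D .$$
A polynomial family is *natural* if $T(\rho_0\rho,\dots,\rho_p\rho)=\rho^*T(\rho_0,\dots,\rho_p)$.

Let $R^{p,r}$ be the space of natural families of $r$-forms on $P$, and $E^{p,q}$ the space of natural families of operators. By (1)–(3), a polynomial family $T'$ in $p$ variables has the unique natural extension $\rho_0^*T'(\rho_1\rho_0^{-1},\dots,\rho_p\rho_0^{-1})$. So setting $\rho_0=1$ gives isomorphisms
$$R^{p,r}\cong(\mathcal F^{\otimes p}\otimes\wedge^r\mathfrak p^*)^K,\qquad E^{p,q}\cong(\mathcal F^{\otimes p}\otimes\mathcal D^{\otimes q}\otimes\mathbb C\varpi)^K.\tag{4}$$

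Both spaces are cosimplicial in $p$, by omitting or repeating a variable $\rho_i$. Write $\partial$ for the coboundary. By (3), $R$ is stable under $d$, and we give it the total differential $\partial+(-1)^pd$. Let $R_a\subset R$ be the subcomplex of families alternating in the $\rho_i$.

### 2.3. The two models

**The Chevalley–Eilenberg model** [M, §2.2] consists of the alternating, $K$-equivariant polynomial maps $c:N^{p+1}\to\wedge^r\mathfrak p^*$ with
$$c(\psi_0\psi,\dots,\psi_p\psi)=\psi^*c(\psi_0,\dots,\psi_p).$$
Here $\psi^*\theta=\theta$ and $\psi^*\omega^i_j=\omega^i_j+\alpha^i_{jk}(\psi)\theta^k$. Its differentials are $\partial$ and the Lie algebra differential for the action $\psi\triangleleft g=\bar\psi(g)$.

By (1) and (2), the displayed condition says exactly that $c(\bar\rho_0,\dots,\bar\rho_p)$ is natural. The Lie algebra differential is $d$ written in the left-invariant coframe. So this substitution, the map $\Theta$ of [M], identifies the model with $R_a$.

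**The standard model.** Write $U_\rho^*f=f\circ\rho$ and $U_\rho=(U^*_\rho)^{-1}$. The algebra $\mathcal H_n$ is generated by the following operators on the crossed product of $C_c^\infty(G)$ by diffeomorphisms:
$$u(fU_\rho^*)=u(f)U^*_\rho\quad(u\in\mathfrak g),\qquad \delta^i_{jk}(fU_\rho^*)=\alpha^i_{jk}(\bar\rho)fU_\rho^* .$$
By (3) and induction, $\mathcal H_n$ is the span of the operators $Fu:fU_\rho^*\mapsto F(\bar\rho)u(f)U_\rho^*$, with $F\in\mathcal F$ and $u\in U\mathfrak g$. Since finite jets of $f$ and $\rho$ are arbitrary, $\mathcal H_n\cong\mathcal F\otimes U\mathfrak g$ as a vector space. Hence $\mathcal Q:=\mathcal H_n/\mathcal H_n\mathfrak k\cong\mathcal F\otimes\mathcal D$.

The Hopf cyclic cochains are $C^m=(\mathcal Q^{\otimes m}\otimes\mathbb C\varpi)^K$. An element $\mathbf h=\sum h^1\otimes\dots\otimes h^m\otimes\varpi$ defines a cochain on $\mathcal A=C_c^\infty(P)\rtimes\Gamma$:
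$$\chi(\mathbf h)(a^0,\dots,a^m)=\int_P\sum\big(a^0h^1(a^1)\cdots h^m(a^m)\big)_1\,\varpi ,$$
where $(\cdot)_1$ is the coefficient of $U_1^*$. The unit is allowed as an argument if another argument has compact support.

The operators $b,B$ on $C^\bullet$ are those of $\mathcal A$, transported through $\chi$. The Leibniz rule and integration by parts turn this definition into the formulas of [M, §2.1]. Lemma 4 shows that $\chi$ is injective, so nothing is lost by using $\Gamma$ in place of all diffeomorphisms. The periodic cohomology $HP^\bullet(\mathcal H_n,K;\mathbb C_\delta)$ is the $\mathbb Z/2$-graded cohomology of $(\bigoplus_mC^m,\,b+B)$.

The line $\mathbb C\varpi$ is the coefficient module $\mathbb C_\delta$, and $K=O_n$ acts on it by $\det^n$. This action is not displayed in [M], but it is needed. For example, when $n=1$ the Godbillon–Vey cocycle $\delta^1_{11}$ changes sign under $-1\in O_1$.

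### 2.4. The Chern–Weil map

Put $L=\mathfrak{gl}_n^*$. Let $W=\wedge L\otimes(\operatorname{Sym}L/\operatorname{Sym}^{>n}L)$ be the truncated Weil algebra, and $W_K$ its $K$-basic subalgebra.

Write $A_i=A(\rho_i)$. Since each $\rho_i^*\omega$ is flat, the simplicial connection [D] on $\Delta^p\times G$ and its curvature are
$$\hat\omega=\sum t_i\rho_i^*\omega=\omega+\sum t_iA_i,\qquad \hat\Omega=\sum dt_i\wedge A_i-\sum t_iA_i^2+\Big(\sum t_iA_i\Big)^2.\tag{5}$$
Every term of $\hat\Omega$ contains a factor $\theta$, so products of more than $n$ of its entries vanish. We may therefore define, for $w\in W_K$,
$$\kappa(w)(\rho_0,\dots,\rho_p)=\int_{\Delta^p}w(\hat\omega,\hat\Omega),$$
with the $dt_i$ written on the left. This family is natural, alternating and $K$-basic. By Stokes' formula, $\kappa:W_K\to R_a$ is a chain map.

### 2.5. Connes' map

A tuple of monomials in $\mathcal A$ whose group elements have product $1$ can be written as a *loop*:
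$$a^i=U_{\rho_{i-1}}f_iU^*_{\rho_i},\qquad i\in\mathbb Z/(m+1).$$
This expression is unique up to $(\rho_i,f_i)\mapsto(\rho_i\rho,\rho^*f_i)$. All our cochains vanish on the other tuples of monomials.

Adjoin to $\Omega^\bullet(P)$ anticommuting closed variables $\xi_0,\dots,\xi_m$ of degree one. Put
$$z_i=\xi_i-\xi_{i-1},\quad Df_i=df_i+z_if_i,\quad \Xi_m=\xi_0+\dots+\xi_m,\quad \Psi_m=f_0\,Df_1\cdots Df_m .$$
For $\lambda\in R_a^{p,r}$ and a compactly supported $(\nu-r)$-form $\beta$, set
$$\langle\lambda,\xi_{i_0}\cdots\xi_{i_p}\beta\rangle=(-1)^{r(r+1)/2}\int_P\lambda(\rho_{i_0},\dots,\rho_{i_p})\wedge\beta .$$
Terms of any other bidegree pair to zero. Inside this pairing we may identify $\xi_i$ with $\xi_j$ whenever $\rho_i=\rho_j$. With $m=p+\nu-r$, define
$$\Phi(\lambda)(a^0,\dots,a^m)=\frac{p!}{(m+1)!}\,\langle\lambda,\Xi_m\Psi_m\rangle.\tag{6}$$

This is Connes' map [C, III.2.δ], used in [M, §3.1], written on loops. Indeed, put $\xi_i=-\gamma_{\rho_i}$ in the notation of [M]. Then $\mathbf da^i=U_{\rho_{i-1}}(Df_i)U^*_{\rho_i}$. The summand
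$$(-1)^{j(m-j)}\tilde\lambda(\mathbf da^{j+1}\cdots\mathbf da^m\,a^0\,\mathbf da^1\cdots\mathbf da^j)=\tilde\lambda(U_{\rho_j}\Psi_mU_{\rho_j}^*)$$
of Connes' formula is therefore $\langle\lambda,\xi_j\Psi_m\rangle$, up to a sign depending only on $(p,r)$. We have fixed that sign to suit the differential $\partial+(-1)^pd$. As in [C], the $p$ in $p!$ is the group degree.

### 2.6. The theorem

Let $c_1,\dots,c_n\in W_K$ be the Chern polynomials in the curvature. Call $k\in\{1,\dots,n\}$ *admissible* if $K=\{1\}$ or $k$ is odd. For admissible $k$, let $\tau_k\in W_K$ be the standard Chern–Simons transgression of $c_k$, denoted $Tc_k$ in [M].

A *Vey pair* $(I,J)$ consists of a set $I$ of admissible indices and a multiset $J$ of indices with sum $|J|\le n$, such that
$$\min I\le\min\{j\in J:\ j\text{ admissible}\},\qquad \min I+|J|>n .$$
Here $\min\emptyset=\infty$. Vey's theorem [G] says that the corresponding monomials $\tau_Ic_J$ are cocycles whose classes form a basis of $H^\bullet(W_K)$.

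**Theorem.** *Let $n\ge1$, and let $K=\{1\}$ or $O_n$.*

1. *The map $\kappa:W_K\to R_a$ is a quasi-isomorphism.*
2. *The map $\Phi$ takes values in $\bigoplus C^m$ and induces an isomorphism $H^\bullet(R_a)\to HP^{\bullet+\nu}(\mathcal H_n,K;\mathbb C_\delta)$ of $\mathbb Z/2$-graded spaces.*
3. *As $(I,J)$ runs over the Vey pairs, the cocycles $\kappa_{I,J}=\kappa(\tau_Ic_J)$ give a basis of the cohomology of the Chevalley–Eilenberg model. The cocycles $c_{I,J}=\Phi(\kappa_{I,J})$ give a basis of $HP^\bullet(\mathcal H_n,K;\mathbb C_\delta)$.*
4. *The $\kappa_{I,J}$ involve only the second-order coefficients $\alpha^i_{jk}$. The $c_{I,J}$ are sums of tensors in which each factor is a polynomial in the $\delta^i_{jk}$ times one of $1,X_k,Y_i^j$.*

Part 3 is Theorems 3.7 and 3.9 of [M]. Part 4 is the minimality property of Remarks 3.8 and 3.10 there.

## 3. Two cosimplicial lemmas

Let $Z^p=\{\sum_{i=0}^p x_i\xi_i:\sum x_i=0\}$, with basis $z_1,\dots,z_p$. Monotone maps act on the indices of the $\xi_i$ and make $Z^\bullet$ a cosimplicial vector space. We regard symmetric and exterior powers as subspaces of tensor powers. Put
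$$\zeta=z_1\wedge\dots\wedge z_s=(\xi_1-\xi_0)\wedge\dots\wedge(\xi_s-\xi_0)\in(Z^s)^{\otimes s}.$$
Let $\iota$ be the odd derivation with $\iota\xi_i=1$ that annihilates differential forms.

**Lemma 1.** *For a finite-dimensional space $V$, the inclusions*
$$\wedge^sV\otimes\zeta\subset\operatorname{Sym}^s(V\otimes Z^\bullet),\qquad \operatorname{Sym}^sV\otimes\zeta\subset\wedge^s(V\otimes Z^\bullet)$$
*are quasi-isomorphisms, the left sides being placed in degree $s$.*

*Proof.* Each codegeneracy kills one $z_i$ and maps the others to a basis. So the normalized complex of $Z^\bullet$ is $\mathbb C$ in degree $1$. By Eilenberg–Zilber, the cohomology of $(Z^\bullet)^{\otimes s}$ is one-dimensional and lies in degree $s$.

Since $\zeta=\iota(\xi_0\cdots\xi_s)$, we have $\partial\zeta=\iota^2(\xi_0\cdots\xi_{s+1})=0$. The determinant $(Z^s)^{\otimes s}\to\mathbb C$ is nonzero on $\zeta$. It kills coboundaries, because $\dim Z^{s-1}<s$. Thus $\mathbb C\zeta\subset(Z^\bullet)^{\otimes s}$ is a quasi-isomorphism.

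The symmetric group acts on $\zeta$ by the sign character. Now tensor with $V^{\otimes s}$ and take the invariant part or the sign-isotypic part. ∎

**Lemma 2.** *The inclusion $R_a\subset R$ is a quasi-isomorphism for $\partial$, and hence for the total differential.*

*Proof.* Consider chains of tuples $x=(\rho_0,\dots,\rho_p)$ with the usual boundary $\partial'$. Alternation is a chain map equal to the identity in degree $0$. Define $H=0$ in degree $0$, and recursively
$$Hx=\rho_0*(x-\operatorname{Alt}x-H\partial'x),$$
where $\rho_0*$ prepends $\rho_0$. By induction the bracket is a cycle, so $\partial'H+H\partial'=1-\operatorname{Alt}$.

The chain $Hx$ is a fixed linear combination of tuples formed from the entries of $x$. So the transpose of $H$ preserves natural families. The projection $\operatorname{Alt}$ of $R$ onto $R_a$ is therefore $\partial$-homotopic to the identity. ∎

## 4. Proof of part 1

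Let $M_s^p$ be the space of natural families of $s$-forms on $G$ that involve only the $\theta^k$. We impose no $K$-invariance. Setting $\rho_0=1$ gives $M^p_s\cong\mathcal F^{\otimes p}\otimes\wedge^s\langle\theta^1,\dots,\theta^n\rangle$, a direct sum of finite-dimensional rational $GL_n$-modules. The rule
$$\ell\otimes\sum x_i\xi_i\ \longmapsto\ \ell\Big(\sum x_i\rho_i^*\omega\Big)=\ell\Big(\sum x_iA_i\Big)$$
extends multiplicatively to a $GL_n$-equivariant cosimplicial map
$$\mu:\wedge^s(L\otimes Z^\bullet)\to M_s^\bullet .$$

**Lemma 3.** *For $s\le n$, the map $\mu$ is bijective on $GL_n$-invariants.*

*Proof.* Set $\rho_0=1$. It suffices to show that $\mu$ is injective and that its image contains all invariants.

*The image.* The invariants are spanned by complete contractions of $s$ factors $\theta$ with some number $e$ of factors $\alpha^i_{j_1\dots j_k}(\bar\rho_l)$. Consider a nonzero contraction. It has $s+e$ upper indices and at least $2e$ lower indices, so $s\ge e$. Each $\alpha$ is symmetric in its lower indices, so it is contracted with at most one $\theta$. Thus $s\le e$.

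Hence $s=e$, every $\alpha$ has exactly two lower indices, and exactly one of them is contracted with a $\theta$. The contraction is therefore a polynomial in the entries of $A_1,\dots,A_p$, and lies in the image of $\mu$.

*Injectivity.* An element $w\in\wedge^s(L\otimes Z^p)$ is an alternating $s$-form on $\mathfrak{gl}_n^{\,p}=(\mathbb R^n)^p\otimes\mathbb R^{n*}$. At a point of $G$, $\mu(w)$ is its pullback under
$$A=(A_1,\dots,A_p):\mathbb R^n\to\mathfrak{gl}_n^{\,p},$$
and $A$ can be any element of $(\mathbb R^n)^p\otimes\operatorname{Sym}^2\mathbb R^{n*}$.

Take $A=\sum_{a=1}^sv_a\otimes\ell_a\otimes\ell_a$, with arbitrary $v_a\in(\mathbb R^n)^p$ and independent covectors $\ell_a$. On vectors dual to the $\ell_a$, the form $\mu(w)$ takes the value $w(v_1\otimes\ell_1,\dots,v_s\otimes\ell_s)$. Independent $s$-tuples of covectors are dense, since $s\le n$. So $\mu(w)=0$ implies $w=0$. ∎

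By Lemma 2, it is enough to prove that $\kappa:W_K\to R$ is a quasi-isomorphism. Filter $W_K$ by the number of curvature factors and $R$ by the number of factors $\theta$. These are finite decreasing filtrations, with graded pieces indexed by $0\le s\le n$. By (5), $\kappa$ respects them. So it suffices to treat $\operatorname{gr}^s\kappa$.

For a $GL_n$-module $M$, let $\mathcal C(M)=(M\otimes\wedge(\mathfrak{gl}_n/\mathfrak k)^*)^K$ be the relative Lie algebra cochain complex. For a complex of modules, take the total complex. Then
$$\operatorname{gr}^sW_K=\mathcal C(\operatorname{Sym}^sL),\qquad \operatorname{gr}^sR=\mathcal C(M_s^\bullet).$$
The first equality follows from the definition of the Weil differential. For the second, note that $\rho^*\omega\equiv\omega$ modulo $\theta$, so $\partial$ acts on $M_s^\bullet$ alone. The formulas
$$d\theta=-\omega\wedge\theta,\qquad d\omega=-\omega\wedge\omega,\qquad dF\equiv Y_i^j(F)\,\omega^i_j\pmod\theta$$
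show that $d$ induces the Lie algebra differential.

On graded pieces, (5) reduces to $\hat\omega=\omega$ and $\hat\Omega=\sum_{i\ge1} dt_i\wedge(A_i-A_0)$. Only the integral over $\Delta^s$ survives. So $\operatorname{gr}^s\kappa$ is induced by the map of coefficients
$$k_s:\operatorname{Sym}^sL\to M^s_s,\qquad Q\mapsto\pm Q(A_1-A_0,\dots,A_s-A_0),$$
where $Q$ is viewed as a symmetric multilinear form. Up to a nonzero constant, $k_s(Q)=\mu(Q\otimes\zeta)$. By Lemmas 1 and 3, $k_s$ is a quasi-isomorphism from $(\operatorname{Sym}^sL)^{GL_n}$ to $(M_s^\bullet)^{GL_n}$.

Split each coefficient module into its invariants and the sum of its nontrivial irreducible constituents. On the invariants, $\mathcal C(k_s)$ is $k_s\otimes\mathrm{id}_{\mathcal C(\mathbb C)}$, which is a quasi-isomorphism.

The other summands give acyclic complexes, by the usual Casimir argument. Let $e_a,e^a$ be dual bases of $\mathfrak{gl}_n$ for the trace form, let $\pi$ be the action on coefficients, and let $i$ denote contraction. Cartan's formula shows that $\sum\pi(e^a)\,i(e_a)$ is a null-homotopy of the Casimir operator $\sum\pi(e^a)\pi(e_a)$ on $\mathcal C(M)$. On a nontrivial irreducible module of highest weight $m_1\ge\dots\ge m_n$, this operator is the scalar $\sum m_i^2+\sum_{i<j}(m_i-m_j)>0$.

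This proves part 1. ∎

## 5. Proof of part 2

### 5.1. The Hopf cyclic complex is a diagonal

**Lemma 4.** *There is a linear bijection $C^m\to E^{m,m}$, $\mathbf h\mapsto T$, such that on loops*
$$\chi(\mathbf h)(a^0,\dots,a^m)=\int_Pf_0\,T(\rho_0,\dots,\rho_m)(f_1,\dots,f_m).$$

*Proof.* By (1), the operator $Fu$ sends $U_\rho fU_\sigma^*$ to $U_\rho\,F(\bar\sigma\bar\rho^{-1})\,(\rho^*u)(f)\,U_\sigma^*$. So for $\mathbf h=\sum F_1u_1\otimes\dots\otimes F_mu_m\otimes\varpi$, the formula holds with the natural family
$$T=\sum\ \prod_{l=1}^mF_l(\bar\rho_l\bar\rho_{l-1}^{-1})\,(\rho_{l-1}^*u_l)(f_l)\ \varpi.\tag{7}$$

Set $\rho_0=1$. Then (7) is a $K$-equivariant endomorphism of $\mathcal F^{\otimes m}\otimes\mathcal D^{\otimes m}\otimes\mathbb C\varpi$, and it is a composite of two bijections. The first is the polynomial change of variables $(\psi_l)\mapsto(\psi_l\psi_{l-1}^{-1})$ on $N^m$, with $\psi_0=1$, whose inverse is polynomial. The second is the $\mathcal F^{\otimes m}$-linear substitution $u_l\mapsto\rho_{l-1}^*u_l$. By (2), this is unitriangular for the filtration of $\mathcal D$ in which $X_k$ has weight $2$ and $Y_i^j$ has weight $1$.

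Take $K$-invariants and use (4). ∎

From now on we identify $C^m$ with $E^{m,m}$ and with its image under $\chi$. Formula (6) has the form $\int f_0T$ with $T$ natural, so $\Phi(\lambda)\in C^m$.

The Hochschild cofaces and codegeneracies in the variables $f_i$ commute with the operations on the $\rho_i$. Thus $E$ is bicosimplicial. In a loop, multiplying $a^i$ by $a^{i+1}$ deletes $\rho_i$ and multiplies $f_i$ by $f_{i+1}$. Hence $(C^\bullet,b)$ is the diagonal complex of $E$.

### 5.2. $\Phi$ is a chain map

**Lemma 5.** *For $\lambda\in R_a^{p,r}$ we have $b\Phi(\lambda)=\Phi(\partial\lambda)$ and $B\Phi(\lambda)=(-1)^p\Phi(d\lambda)$.*

*Proof.* Take a loop $(a^0,\dots,a^{m+1})$. For $1\le i\le m+1$, let $\Psi^{(i)}$ be $\Psi_{m+1}$ with $Df_i$ replaced by $f_i$. Put $\Psi^{(0)}=\Psi^{(m+2)}=0$. By the Leibniz rule, the $i$th face of $\Xi_m\Psi_m$ is $(\Xi_{m+1}-\xi_i)(\Psi^{(i)}+\Psi^{(i+1)})$. The alternating sum of the faces is
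$$\sum_{i=1}^{m+1}(-1)^{i-1}z_i\Psi^{(i)}.$$
This is $\Psi_{m+1}$ with each term multiplied by its degree in the $\xi$'s. Only degree $p+1$ pairs with $\lambda$, so
$$b\Phi(\lambda)=\frac{(p+1)!}{(m+1)!}\langle\lambda,\Psi_{m+1}\rangle .$$
On the other hand, $\langle\partial\lambda,x\rangle=\langle\lambda,\iota x\rangle$. Since $\iota z_i=0$, we have $\iota(\Xi_{m+1}\Psi_{m+1})=(m+2)\Psi_{m+1}$. So $\Phi(\partial\lambda)$ has the same value.

For the second identity, both sides vanish if $m=0$, so let $m\ge1$. The cochain $\Phi(\lambda)$ is normalized, because $a^i=1$ gives $Df_i=0$. Therefore
$$B\Phi(\lambda)(a^0,\dots,a^{m-1})=\sum_{j\in\mathbb Z/m}(-1)^{j(m-1)}\Phi(\lambda)(1,a^j,\dots,a^{j-1}).$$
In the $j$th term, $\Xi_m\Psi_m$ together with the sign becomes $(\Xi_{m-1}+\xi_{j-1})Df_0\cdots Df_{m-1}$. These expressions add up to $(m+1)\,\Xi_{m-1}Df_0\cdots Df_{m-1}$.

Since $d(Df_i)=-z_iDf_i$ and $\sum_{i\in\mathbb Z/m}z_i=0$, we have $Df_0\cdots Df_{m-1}=d\Psi_{m-1}$. Stokes' formula now gives
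$$B\Phi(\lambda)=\frac{p!}{m!}\langle\lambda,\Xi_{m-1}\,d\Psi_{m-1}\rangle=(-1)^p\frac{p!}{m!}\langle d\lambda,\Xi_{m-1}\Psi_{m-1}\rangle=(-1)^p\Phi(d\lambda).\qquad∎$$

### 5.3. $\Phi$ is a quasi-isomorphism

Regrade $R^{p,r}$ by $m=p+q$, where $q=\nu-r$. Define the Hochschild–Kostant–Rosenberg map $\varepsilon:R^{p,r}\to E^{p,q}$ (compare [HKR]) by
$$\varepsilon(\lambda)(f_1,\dots,f_q)=\frac{(-1)^{r(r+1)/2}}{q!}\,\lambda\wedge df_1\wedge\dots\wedge df_q .$$

**Step 1: $\varepsilon:(R,\partial)\to\operatorname{Tot}E$ is a quasi-isomorphism.** The map commutes with $\partial$. Fix $p$ and use (4), together with $\wedge^{\nu-q}\mathfrak p^*\cong\wedge^q\mathfrak p\otimes\mathbb C\varpi$. Up to nonzero constants, $\varepsilon$ is then induced by the inclusion $\wedge^q\mathfrak p\subset\mathcal D^{\otimes q}$.

The Hochschild cofaces act on $\mathcal D^{\otimes q}$ alone. The outer ones insert $1$, and the inner ones apply the coproduct. By PBW, symmetrization $\operatorname{Sym}\mathfrak p\to\mathcal D$ is a $K$-equivariant isomorphism of coalgebras. Write the $i$th tensor factor as $\operatorname{Sym}(\mathfrak p\otimes z_i)$. The $i$th inner coface of $Z^\bullet$ sends $z_i$ to $z_i+z_{i+1}$, so we obtain an isomorphism of complexes
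$$\mathcal D^{\otimes\bullet}\cong\operatorname{Sym}(\mathfrak p\otimes Z^\bullet).$$
By Lemma 1, $\wedge^\bullet\mathfrak p\subset\mathcal D^{\otimes\bullet}$ is a quasi-isomorphism, with zero differential on the left. Tensoring with $\mathcal F^{\otimes p}\otimes\mathbb C\varpi$ and taking $K$-invariants are exact operations. So $\varepsilon$ is a quasi-isomorphism for each $p$, and hence on the total complexes.

**Step 2: $\operatorname{sh}\circ\,\Phi=\varepsilon$ on $R_a$.** Here $\operatorname{sh}$ is the shuffle map, given on $T\in E^{m,m}$ by
$$\operatorname{sh}T=\sum_{S\subset\{1,\dots,m\}}\operatorname{sgn}(S)\,T|_S .$$
The term $T|_S\in E^{|S|,m-|S|}$ is obtained by setting $f_i=1$ for $i\in S$, setting $\rho_i=\rho_{i-1}$ for $i\notin S$, and renumbering. The sign is that of the shuffle which moves $S$ to the front.

Under this substitution, $Df_i$ becomes $z_i$ for $i\in S$ and $df_i$ for $i\notin S$. So for $\lambda\in R_a^{p,r}$, only sets with $|S|=p$ contribute to (6). After renumbering, $\operatorname{sgn}(S)\Psi_m$ becomes $z_1\cdots z_p\,f_0\,df_1\cdots df_q$.

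Now $\xi_jz_1\cdots z_p=\xi_0\cdots\xi_p$ for every $0\le j\le p$. So $\operatorname{sgn}(S)\,\Xi_m\Psi_m$ becomes
$$(m+1)\,\xi_0\cdots\xi_p\,f_0\,df_1\cdots df_q ,$$
whatever $S$ is. The identity follows, since
$$\binom mp\,(m+1)\,\frac{p!}{(m+1)!}=\frac1{q!}.$$

**Step 3: conclusion.** The shuffle map is a quasi-isomorphism by Eilenberg–Zilber. So is the restriction of $\varepsilon$ to $R_a$, by Step 1 and Lemma 2. By Step 2, $\Phi:(R_a,\partial)\to(C,b)$ is a quasi-isomorphism.

By Lemma 5, the cone of $\Phi$ carries two differentials $b$ and $B$. It is bounded below, and we have just shown that it is $b$-acyclic. The top component of a finite $(b+B)$-cocycle in the cone is $b$-closed, so it equals $bx$ for some $x$. Subtracting $(b+B)x$ lowers the top degree. After finitely many steps we reach zero. So the cone is $(b+B)$-acyclic, which proves part 2. ∎

## 6. Proof of parts 3 and 4

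Part 3 follows by applying parts 1 and 2 to Vey's basis.

The first assertion of part 4 is visible in (5). It follows from this and (6) that the operator $T$ attached to $c_{I,J}$ has coefficients polynomial in the $\alpha^i_{jk}(\bar\rho_l)$. Each of its terms applies one of $1,X_k,Y_i^j$ to each $f_l$.

To put $T$ in the form (7), set $\rho_0=1$. In the $l$th slot substitute
$$X_k=\rho_{l-1}^*X_k+\alpha^i_{jk}(\bar\rho_{l-1})\,Y_i^j .$$
In the coefficients substitute
$$\alpha^i_{jk}(\bar\rho_l)=\sum_{a=1}^{l}\alpha^i_{jk}(\bar\rho_a\bar\rho_{a-1}^{-1}),$$
which holds because $\alpha^i_{jk}$ is additive on $N$. The resulting tensor has the stated form. ∎

**Example.** Let $n=1$, $K=\{1\}$ and $\varpi=\theta\wedge\omega$, and write $\delta_1=\delta^1_{11}$. Up to scalars, the Vey basis consists of $1$ and the product of the connection with the curvature. At $\rho_0=1$, their images under $\kappa$ are $1$ and $\alpha^1_{11}(\bar\rho_1)\,\varpi$. Formulas (6) and (7) send these to
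$$\tfrac12\,(X\otimes Y-Y\otimes X-\delta_1Y\otimes Y)\qquad\text{and}\qquad-\delta_1 .$$
Up to scalars, these are the familiar transverse fundamental cocycle and Godbillon–Vey cocycle.
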